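\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{bm,amsmath,amssymb}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Black holes and wormholes of a Maxwell field minimally coupled to torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the static, asymptotically flat solutions of the Einstein-Cartan-Sciama-Kibble theory of gravity whose only source is a Maxwell field minimally coupled to torsion.
We obtain all spherically symmetric solutions in closed form.
If the potential vanishes at infinity and the charge $Q$ exceeds the mass $M$, torsion replaces the Reissner-Nordstr\"{o}m naked singularity with a geodesically complete, traversable wormhole.
We then prove three sharp bounds without assuming any spatial symmetry.
A wormhole with two ends, whose potential vanishes at one end, exists if and only if $|Q|>|M|$ at that end.
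For any number of ends, the potential of such a wormhole must reach $\pi c^2/\sqrt{G}$.
A charged black hole with nondegenerate horizons is necessarily spherical, and exists if and only if $M\ge\sqrt{2}|Q|$.
The effective magnetic monopole density of this theory carries no total charge and does not quantize electric charge.
\end{abstract}

\maketitle

In the Einstein-Cartan-Sciama-Kibble (ECSK) theory of gravity \cite{KS,rev}, the affine connection is compatible with the metric but need not be symmetric.
Its antisymmetric part, the torsion tensor $S^i{}_{jk}$, is varied in the action independently of the metric and is fixed algebraically by the spin of matter.
Eliminating it leaves general relativity with a contact interaction between spins.
For fluids with spin, this interaction can remove the cosmological singularity \cite{avert}.
It is natural to ask whether the spin of the electromagnetic field can do the same for the singularity of an electric charge.

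The electromagnetic field is usually decoupled from torsion in order to keep U(1) gauge invariance \cite{rev,mini}, or else the torsion is restricted to the gradient of a scalar \cite{HRRS}.
If the potential $A_i$ is instead coupled minimally, the field tensor is
\begin{equation}
F_{jk}=\nabla_j A_k-\nabla_k A_j=f_{jk}+2S^i{}_{jk}A_i,\qquad f_{jk}=\partial_j A_k-\partial_k A_j.
\label{Faraday}
\end{equation}
It has long been known that torsion then makes the equations of a vector field nonlinear and modifies the Coulomb law \cite{old}.
Pop{\l}awski \cite{Pop} expressed $S^i{}_{jk}$ and $F_{jk}$ through $A_i$, estimated that the coupling matters within the Reissner-Nordstr\"{o}m length of a charge, and found an effective density of magnetic monopoles.
He suggested that this density could explain the quantization of charge, and left the field equations for later study.
Cabral, Lobo and Rubiera-Garcia solved the Cartan equation with Dirac sources included, derived the field equations \cite{CLR}, and applied them to cosmology \cite{cosm}.
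The charged wormholes and black holes with torsion constructed in \cite{worm} belong to different theories: their electromagnetic field tensor is gauge invariant, and they rely on additional matter or on a nonminimal coupling.

In this paper, we integrate the coupled gravitational and electromagnetic equations of the model of \cite{Pop}, which has no other field and no free parameter.
We first show that its spherically symmetric sector is equivalent to that of the Einstein-Maxwell theory with a phantom dilaton.
The spherical metrics that we obtain are therefore known in the latter theory \cite{GR,phantom}; what is new about them is that a Maxwell field alone produces them through its own torsion.
Our main results concern static fields without spatial symmetry, for which this equivalence is not available.
We classify the black holes, determine the masses and charges for which a two-ended wormhole exists, and find the exact potential that is needed to make a charge nonsingular.
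To our knowledge, no such results have been obtained for this theory.
Finally, we return to the magnetic monopoles.

We use Gaussian units with $G=c=1$ and the signature $(+,-,-,-)$.
The symbols $\nabla^{\{\}}_i$, $P_{ij}$ and $P$ denote the covariant derivative, Ricci tensor and curvature scalar of the Christoffel symbols.
The action is $-\frac{1}{16\pi}\int(R+F^2)\sqrt{-g}\,d^4x$, where $F^2=F_{jk}F^{jk}$ and, up to a divergence,
\begin{equation}
R=P+S_{ijk}S^{ijk}+2S_{ijk}S^{jik}-4S_jS^j,\qquad S_j=S^k{}_{jk}.
\end{equation}
Varying the torsion gives the Cartan equation
\begin{equation}
S_{ijk}+S_{jik}-S_{kij}-2g_{ik}S_j+2g_{ij}S_k=-2A_iF_{jk}.
\label{Cartan}
\end{equation}
Its trace is $S_j=-\frac{1}{2}V_j$, where
\begin{equation}
V_j=A^kF_{kj}.
\end{equation}
Antisymmetrizing (\ref{Cartan}) in $i,j$ then gives
\begin{equation}
S_{kij}=A_iF_{jk}-A_jF_{ik}+\frac{1}{2}(g_{ki}V_j-g_{kj}V_i).
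\label{torsion}
\end{equation}
Consequently $2A^kS_{kij}=-(A_iV_j-A_jV_i)$, and (\ref{Faraday}) becomes
\begin{equation}
f_{ij}=F_{ij}+A_iV_j-A_jV_i.
\label{constitutive}
\end{equation}
Contracting this relation with $A^i$ gives $(1+A_lA^l)V_j=A^if_{ij}$, which determines $F_{ij}$ and the torsion in terms of the potential.
This algebraic step is contained in \cite{CLR}.
It corrects Eqs.~(4)--(7) of \cite{Pop}, in which the trace term is missing, the numerical coefficients differ, and $F_{ij}$ depends on the symmetric part of $\nabla^{\{\}}_iA_j$.

The remaining equations are simplest in terms of $F_{ij}$ and $V_i$.
We replace $F^2$ in the action with $2K^{jk}F_{jk}-K^{jk}K_{jk}$, where $K_{jk}$ is an independent antisymmetric tensor whose equation is $K_{jk}=F_{jk}$.
The torsion is then given by (\ref{torsion}) with $K$ in place of $F$, and can be substituted into the action.
Renaming $K$ as $F$, we obtain the equivalent Lagrangian density
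\begin{equation}
\mathfrak{L}=-\frac{1}{16\pi}\bigl(P+2F^{jk}f_{jk}-F^2-2V_jV^j\bigr)\sqrt{-g},
\end{equation}
in which $F_{jk}$, $A_i$ and $g^{ij}$ are independent.
The variation of $F_{jk}$ returns (\ref{constitutive}).
The variations of $A_i$ and $g^{ij}$, after (\ref{constitutive}) is used to remove $f_{jk}$, give
\begin{eqnarray}
& & \nabla^{\{\}}_jF^{ji}=V_jF^{ji}, \label{Maxwell} \\
& & P_{ij}=-2F_{ik}F_j{}^k+\frac{1}{2}g_{ij}F^2-2V_iV_j. \label{Einstein}
\end{eqnarray}
Equations (\ref{constitutive}), (\ref{Maxwell}) and (\ref{Einstein}) are the exact field equations.
Using first (\ref{Maxwell}) and then (\ref{constitutive}), we also find
\begin{equation}
\nabla^{\{\}}_jV^j=V_jV^j-\frac{1}{2}F^{ij}f_{ij}=-\frac{1}{2}F^2.
\label{divV}
\end{equation}

Suppose that the fields are spherically symmetric, but not necessarily static.
Then $A$, $V$ and $F$ have only temporal and radial components, and (\ref{Maxwell}) reads $dq=qV$, where $4\pi q$ is the electric flux through a sphere.
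Unless $F$ vanishes identically, $q$ has no zeros and $V=d\chi$ with $\chi=\ln|q|$.
The form $H=e^\chi F$ is closed, and (\ref{Maxwell})--(\ref{divV}) are the field equations for
\begin{equation}
\mathfrak{L}_\chi=-\frac{1}{16\pi}\bigl(P+e^{-2\chi}H_{ij}H^{ij}+2\partial_i\chi\,\partial^i\chi\bigr)\sqrt{-g}.
\label{dilaton}
\end{equation}
Conversely, take a spherical solution for (\ref{dilaton}) with a nonzero, purely electric $H$.
We put $F=e^{-\chi}H$ and define $A$ in the plane of time and radius by $A^kF_{kj}=\partial_j\chi$.
Equations (\ref{Maxwell}) and (\ref{Einstein}) hold, and so does the first equality in (\ref{divV}).
The equation for $\chi$ then gives $F^{ij}(f_{ij}-F_{ij}-A_iV_j+A_jV_i)=0$, which is (\ref{constitutive}) because a two-form in a plane has one component.
{\em In spherical symmetry, the minimally coupled Maxwell field is therefore equivalent to an electric field coupled to a phantom dilaton, whose gradient is $-2S_j$.}

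We now consider static fields with no spatial symmetry.
By static we mean that the fields do not depend on $t$, and that the reflection $t\to-t$ preserves the metric and maps $(A,F)$ to $\pm(A,F)$.
For either sign it preserves the torsion (\ref{torsion}).
The upper sign gives magnetostatic fields, which we treat at the end.
The lower sign gives electrostatic fields:
\begin{equation}
g=N^2dt^2-N^{-2}\gamma_{ab}dx^adx^b,\qquad A=N\phi\,dt,\qquad N=e^w.
\label{static}
\end{equation}
Here $\phi$ is the potential in the frame of a static observer, and $A_iA^i=\phi^2$.
It cannot be shifted by a constant, since there is no gauge invariance.
Below, norms, products, $\dv$, the Laplacian $\Delta$ and the Ricci tensor $\mathcal{R}_{ab}$ refer to the metric $\gamma$ on a slice $\Sigma$ of constant $t$.

The solution of (\ref{constitutive}) is
\begin{equation}
F=N\,E\wedge dt,\qquad V=-\phi E,\qquad E=\frac{d\phi+\phi\,dw}{1+\phi^2}.
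\label{E}
\end{equation}
We introduce the one-form $X=dw-\phi E$, which satisfies
\begin{equation}
E=d\phi+\phi X,\qquad X=\frac{dv}{1+\phi^2},\qquad v=w-\frac{1}{2}\phi^2.
\label{X}
\end{equation}
For the fields (\ref{static}), $P_{00}=N^4\Delta w$, $P_{ab}=\mathcal{R}_{ab}-2\partial_aw\,\partial_bw+\gamma_{ab}\Delta w$ and $F^2=-2N^2|E|^2$.
The components of (\ref{Maxwell}) and (\ref{Einstein}) that do not vanish identically are thus
\begin{equation}
\dv E=X\cdot E,\qquad \Delta w=|E|^2,\qquad \mathcal{R}_{ab}=2\partial_aw\,\partial_bw-2(1+\phi^2)E_aE_b.
\label{raw}
\end{equation}
The definition of $X$ and the relations (\ref{X}) give the identities
\begin{eqnarray}
& & \dv X=\Delta w-|E|^2-\phi\,(\dv E-X\cdot E), \nonumber \\
& & \dv E-X\cdot E=\Delta\phi-\phi|X|^2+\phi\dv X. \nonumber
\end{eqnarray}
Together with $dw=(1+\phi^2)X+\phi\,d\phi$, they show that (\ref{raw}) is equivalent to
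\begin{equation}
\dv X=0,\qquad \Delta\phi=\phi|X|^2,\qquad \mathcal{R}_{ab}=2(1+\phi^2)X_aX_b-2\partial_a\phi\,\partial_b\phi.
\label{system}
\end{equation}
These are the equations of a harmonic map into the plane with the metric $dv^2/(1+\phi^2)-d\phi^2$, coupled to three-dimensional gravity.
Reductions of this kind are familiar from the Einstein-Maxwell theory \cite{NK}.

An {\em end} of $\Sigma$ is a region diffeomorphic to the exterior of a ball, in which $\gamma_{ab}=\delta_{ab}+O(r^{-2})$ and each of $w$ and $\phi$ has the form $c_0+c_1/r+O(r^{-2})$ with constant $c_0,c_1$.
These expansions may be differentiated.
We choose one end, rescale $t$ so that $w\to0$ there, and define its mass $M$, charge $Q$ and asymptotic potential $\phi_0$ by
\begin{equation}
w=-\frac{M}{r}+O(r^{-2}),\qquad E=Q\,d(1/r)+O(r^{-3}),\qquad \phi\to\phi_0.
\end{equation}
To leading order,
\begin{equation}
X=-m\,d(1/r),\qquad d\phi=(Q+m\phi_0)\,d(1/r),\qquad m=M+\phi_0Q.
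\label{leading}
\end{equation}
The boundary condition adopted in \cite{Pop} is $\phi_0=0$.

We call a solution {\em regular} if it is smooth with $N>0$ in the interior of $\Sigma$, and $\Sigma$ is connected, orientable, and is the union of a compact set and a finite, nonzero number of ends.
We allow $\Sigma$ to have a compact boundary, whose components are nondegenerate horizons.
At this boundary, $N$, $\phi$ and the spatial metric $h=N^{-2}\gamma$ are smooth, $N=0$, $dN\neq0$, and $\phi=0$.
The last condition follows from the smoothness of $A$ at the bifurcation surface, because the time translations act on the normal plane of that surface as boosts, which leave no nonzero covector invariant.
The maximum principle for the second equation in (\ref{system}) shows that, for a regular solution,
\begin{equation}
\min(0,\phi_0,\phi_1,\dots)\le\phi\le\max(0,\phi_0,\phi_1,\dots),
\label{max}
\end{equation}
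where $\phi_0,\phi_1,\dots$ are the limits of $\phi$ at the ends.

We first solve (\ref{system}) in spherical symmetry, starting from an end and making no assumption about regularity elsewhere.
For $\gamma=dx^2+\rho^2(x)d\Omega^2$, the angular components of the third equation give $d^2(\rho^2)/dx^2=2$.
After a shift of $x$, the metric and its radial harmonic function are
\begin{equation}
\gamma=dx^2+(x^2-\epsilon)d\Omega^2,\qquad \tau=\int_x^\infty\frac{dy}{y^2-\epsilon},
\label{gamma}
\end{equation}
where $\epsilon$ is a constant, and $\mathcal{R}_{ab}=2\epsilon\,\partial_a\tau\,\partial_b\tau$.
The equations (\ref{system}) become
\begin{equation}
X=-m\,d\tau,\qquad \phi''=m^2\phi,\qquad \epsilon=m^2(1+\phi^2)-\phi'^2,
\label{ode}
\end{equation}
where a prime denotes $d/d\tau$.
The initial values at $\tau=0$ are given by (\ref{leading}).
Solving for $\phi$, and then integrating $dw=X+\phi E$, we obtain
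\begin{eqnarray}
& & \phi=\phi_0e^{m\tau}+\frac{Q}{m}\sinh m\tau,\qquad E=Qe^{-m\tau}d\tau, \nonumber \\
& & w=-M\tau+\frac{Q^2}{4m^2}\bigl(e^{-2m\tau}-1+2m\tau\bigr),\qquad \epsilon=M^2-(1+\phi_0^2)Q^2.
\label{solution}
\end{eqnarray}
For $m=0$, these expressions are understood as limits.
The torsion follows from (\ref{torsion}) and (\ref{E}).
For $\phi_0=0$, the metric $\gamma$ is that of the Reissner-Nordstr\"{o}m solution, and $w=-M/x+Q^2/(2x^2)+O(x^{-3})$ agrees with that solution to the order shown.

Unlike their Einstein-Maxwell counterparts, the functions (\ref{solution}) are finite for every real $\tau$.
If $\epsilon=-b^2$ with $b>0$, then $x$ ranges over the whole real line and $\tau=b^{-1}\mbox{arccot}(x/b)$ ranges over $(0,\pi/b)$.
All fields are analytic, and $N$ lies between two positive constants.
As $x\to-\infty$, $\tau=\pi/b-1/|x|+O(|x|^{-3})$, so this region is a second end.
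The curvature and torsion decay at both ends and are therefore bounded.
Along a geodesic with tangent $u^i$, the quantity $\mathcal{E}=N^2u^0$ is conserved and $\gamma_{ab}u^au^b=\mathcal{E}^2-N^2u_iu^i$ is bounded.
Since $\gamma$ is complete and $u^0$ is bounded, the geodesic extends to all values of its affine parameter.
{\em Every spherically symmetric electrostatic solution with an end is thus given by (\ref{gamma}) and (\ref{solution}).
For $M^2<(1+\phi_0^2)Q^2$, it is a geodesically complete, traversable wormhole with two ends.}

Such a wormhole realizes the ``charge without charge'' of Misner and Wheeler \cite{MW} in a static spacetime without horizons.
It is held open by the last term in (\ref{Einstein}), which violates the null convergence condition.
The simplest example has $M=\phi_0=0$:
\begin{equation}
g=e^{\theta^2}dt^2-Q^2e^{-\theta^2}\biggl(\frac{d\theta^2}{\sin^4\theta}+\frac{d\Omega^2}{\sin^2\theta}\biggr),\qquad A=\pm\theta\,e^{\theta^2/2}dt,\qquad 0<\theta<\pi,
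\label{massless}
\end{equation}
where $\theta=|Q|\tau=|\phi|$.

We next determine all regular electrostatic solutions with one end and any number of horizons.
As in Israel's treatment of the Einstein-Maxwell theory \cite{Isr}, we look for a divergence identity that relates the two potentials.
Let
\begin{equation}
Y=d\phi-\phi X,\qquad U=N\exp(\phi_0^2-\phi^2).
\end{equation}
Equations (\ref{X}) and (\ref{system}) give $d\ln U=X-\phi Y$ and $\dv Y=-X\cdot Y$.
Therefore $\dv(\phi Y)=|Y|^2$ and $\dv(UY)=-\phi U|Y|^2$, so that
\begin{equation}
\dv\bigl((\phi-\phi_0U)Y\bigr)=(1+\phi_0\phi\,U)|Y|^2.
\label{identity}
\end{equation}
By (\ref{max}), $\phi_0\phi\ge0$, and the right-hand side is at least $|Y|^2$.
We integrate (\ref{identity}) over the region between a large sphere and the surfaces $N=\delta$ near the horizons.
On the sphere, $\phi-\phi_0U=O(r^{-1})$ and $Y=O(r^{-2})$, so its contribution tends to zero.
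The contribution of the inner surfaces is $\oint(\phi-\phi_0U)\,Y(n)\,N\,d\sigma$, where the unit normal $n$ and area element $d\sigma$ refer to $h$.
There $\phi$ and $U$ are $O(\delta)$, while $X(n)=O(\delta^{-1})$ and hence $Y(n)=O(1)$.
This contribution is $O(\delta^2)$.
We conclude that $Y=0$.

It follows that $X=d\ln U$ and $\phi=\phi_0U$, and (\ref{system}) reduces to
\begin{equation}
\Delta\ln U=0,\qquad \mathcal{R}_{ab}=2\,\partial_a\ln U\,\partial_b\ln U.
\end{equation}
These are the vacuum Einstein equations for the metric $U^2dt^2-U^{-2}\gamma$.
If there is no horizon, the maximum principle gives $U=1$, so the spacetime is flat and $F=0$.
Otherwise, the spatial metric $U^{-2}\gamma=\exp(2\phi^2-2\phi_0^2)h$ is smooth up to the boundary, on which $U=0$ and $dU\neq0$.
By the theorem of Bunting and Masood-ul-Alam \cite{BM}, a static vacuum solution with one end and a nonempty compact boundary of this kind is the exterior Schwarzschild solution with a positive mass.
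By (\ref{leading}), this mass is $m$, so $U^2=1-2m/r$ in the Schwarzschild radial coordinate.
The condition $Y=0$ and (\ref{leading}) also give $\phi_0=-Q/(2m)$.
Returning to the original variables, we find
\begin{eqnarray}
& & g=N^2dt^2-\frac{dr^2}{N^2}-r^2e^{Q^2/(mr)}d\Omega^2,\qquad N^2=\Bigl(1-\frac{2m}{r}\Bigr)e^{-Q^2/(mr)}, \nonumber \\
& & A=-\frac{Q}{2m}\Bigl(1-\frac{2m}{r}\Bigr)e^{-Q^2/(2mr)}dt,\qquad M=m+\frac{Q^2}{2m}.
\label{hole}
\end{eqnarray}
Conversely, (\ref{hole}) is a regular solution for all $m>0$ and $Q$.
Its potential is a smooth multiple of the Killing form $N^2dt$, so it extends through the horizon.
The metric is the one found for (\ref{dilaton}) by Gibbons and Rasheed \cite{GR}.

{\em Every regular electrostatic black hole with one end therefore has a single spherical horizon and is given by (\ref{hole}).
For $Q\neq0$, there are exactly two such black holes if $M>\sqrt{2}|Q|$, one if $M=\sqrt{2}|Q|$, and none otherwise.
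None of them has a potential that vanishes at infinity.}
The counting follows from $2m=M\pm\sqrt{M^2-2Q^2}$.

We now turn to regular solutions without horizons, with any number of ends.
We use the rigidity part of the positive mass theorem \cite{PMT}: a complete, orientable three-manifold with finitely many asymptotically flat ends and nonnegative scalar curvature is Euclidean space if one of its ends has zero mass.
Following the strategy of \cite{BM,Yaz}, we apply it to a conformally related metric.
Suppose that $\phi_0=0$ and $\sup|\phi|<\pi$.
The function $\psi=\cos(\phi/2)$ is then bounded below by a positive constant, so $\psi^4\gamma$ is complete and asymptotically flat at every end.
Equations (\ref{system}) give
\begin{equation}
\Delta\psi=-\frac{1}{4}\psi|d\phi|^2-\frac{1}{2}\phi\sin\frac{\phi}{2}\,|X|^2,\qquad \mathcal{R}^a_a=2(1+\phi^2)|X|^2-2|d\phi|^2.
\end{equation}
The terms with $|d\phi|^2$ cancel in the scalar curvature of $\psi^4\gamma$, which is
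\begin{equation}
\psi^{-5}(\mathcal{R}^a_a\psi-8\Delta\psi)=2\psi^{-5}\Bigl((1+\phi^2)\cos\frac{\phi}{2}+2\phi\sin\frac{\phi}{2}\Bigr)|X|^2\ge0.
\end{equation}
At the chosen end, $\phi=O(r^{-1})$ and thus $\psi^4\gamma_{ab}=\delta_{ab}+O(r^{-2})$, so the mass of this metric is zero.
Hence $\Sigma$ has only one end, and (\ref{max}) gives $\phi=0$.

{\em If a regular electrostatic solution without horizons has $A\not\equiv0$, and its potential vanishes at one end, then}
\begin{equation}
\sup_\Sigma\sqrt{A_iA^i}\ge\pi.
\label{threshold}
\end{equation}
{\em This bound holds for any topology and any number of ends, and it is attained by (\ref{massless}).}
By (\ref{max}), the supremum is the limit of $|\phi|$ at another end.

For two ends we can say more.
Consider a regular solution with two ends, no horizon, $A\not\equiv0$ and $\phi_0\phi_1\le0$, which includes the case $\phi_0=0$.
By (\ref{max}), $\phi_0$ and $\phi_1$ are not both zero.
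For a real constant $k$, we define
\begin{equation}
a(z)=\frac{k}{\sqrt{1+k^2z^2}},\qquad \Theta=v+\frac{1}{2}\phi_0^2+\int_{\phi_0}^{\phi}(1+z^2)a(z)\,dz.
\end{equation}
The function $\Theta$ tends to zero at the first end.
The integral from $\phi_0$ to $\phi_1$ is continuous and odd in $k$.
Its magnitude is at least $|\mbox{arsinh}(k\phi_1)-\mbox{arsinh}(k\phi_0)|$, which is unbounded in $k$ because $\phi_0\phi_1\le0$.
This integral therefore takes every real value, and we can choose $k$ so that $\Theta$ also tends to zero at the second end.
We have $d\Theta=(1+\phi^2)(X+a\,d\phi)$, where $a=a(\phi)$ and $da/d\phi=-\phi a^3$.
Equations (\ref{system}) then give
\begin{equation}
\dv\frac{d\Theta}{1+\phi^2}=a\phi\bigl(|X|^2-a^2|d\phi|^2\bigr)=\frac{a\phi}{1+\phi^2}(X-a\,d\phi)\cdot d\Theta.
\end{equation}
This is a linear elliptic equation for $\Theta$ with smooth coefficients and no undifferentiated term.
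By the maximum principle, $\Theta=0$, and hence $X=-a\,d\phi$.

The function $T=\int_{\phi_0}^\phi(1+k^2z^2)^{-1/2}dz$ satisfies $X=-k\,dT$ and
\begin{equation}
\Delta T=\frac{\phi\,(|X|^2-a^2|d\phi|^2)}{\sqrt{1+k^2\phi^2}}=0.
\end{equation}
At the first end, $T=\beta/r+O(r^{-2})$ with a constant $\beta$.
If $T_1$ is the limit of $T$ at the second end, integration by parts gives $\int_\Sigma|dT|^2=4\pi\beta T_1$.
Since $T$ is not constant, $\beta\neq0$.
The harmonic function $\tau=T/\beta$ behaves like $1/r$ at the first end and has a limit $\tau_1>0$ at the second.
As a function of $\tau$, the potential satisfies $\phi'=\beta\sqrt{1+k^2\phi^2}$.
The first two equations in (\ref{ode}) thus hold with $m=k\beta$.
The fields are again given by (\ref{solution}), and
\begin{equation}
\mathcal{R}_{ab}=2\epsilon\,\partial_a\tau\,\partial_b\tau,\qquad \Delta\tau=0,
\label{reduced}
\end{equation}
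although $\gamma$ and $\tau$ have not been assumed to be spherical.

If $\epsilon\ge0$, then $\gamma$ has nonnegative scalar curvature, zero mass and two ends, contrary to the positive mass theorem.
Thus $\epsilon=-b^2$ with $b>0$.
Equations (\ref{reduced}) now describe a massless wormhole supported by the phantom scalar $b\tau$.
Yazadjiev \cite{Yaz} proved that, for a complete solution of these equations with two ends and the above falloff, the inequality $b\tau_1\le\pi$ implies that $b\tau_1=\pi$ and that the solution is (\ref{gamma}).
Therefore $\tau_1\ge\pi/b$, with equality exactly in spherical symmetry.
Since $\phi$ is strictly monotonic in $\tau$, we obtain the following result.

{\em A regular electrostatic solution with two ends, no horizon, $A\not\equiv0$ and $\phi_0=0$ exists if and only if $|Q|>|M|$.
Its potential at the other end satisfies}
\begin{equation}
|\phi_1|\ge\frac{|Q|}{M}\sinh\frac{\pi M}{\sqrt{Q^2-M^2}},
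\label{bound}
\end{equation}
{\em with equality if and only if it is the spherical wormhole (\ref{gamma}), (\ref{solution}).}
For $M=0$, the right-hand side is $\pi$.
More generally, if $\phi_0\phi_1\le0$, then $M^2<(1+\phi_0^2)Q^2$ and $|\phi_1-\phi_0|\ge\pi$, because $|\phi'|\ge b$ by (\ref{ode}).
We do not decide whether nonspherical wormholes with a strict inequality in (\ref{bound}) exist.

The bound (\ref{threshold}) turns the order-of-magnitude criterion of \cite{Pop} into an exact threshold.
In ordinary units it is $\pi c^2/\sqrt{G}\approx3.3\times10^{27}$~V.
It is a condition on the potential, and not on the field strength or curvature: the field equations are invariant under $g_{ij}\to\lambda^2g_{ij}$, $A_i\to\lambda A_i$, so the wormholes can be arbitrarily large and weakly curved.
An electron has $|Q|/M\approx2\times10^{21}$, and the spherical solution with its mass and charge and with $\phi_0=0$ is very close to (\ref{massless}).
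The areal radius $|Q|e^{-\theta^2/2}/\sin\theta$ has its minimum at $\theta+\cot\theta=0$, that is, at $\theta\approx2.80$.
The radius of the throat is thus about $0.06\,r_e$, where $r_e=\sqrt{G}e/c^2$.
This length is below the Planck length, so a classical description of the throat requires much larger charges.
We have not examined the stability of these solutions.
The phantom sign in (\ref{dilaton}), and the loss of hyperbolicity found for other self-interacting vector fields \cite{hyper}, are reasons not to presume it.

It remains to discuss magnetic charge.
For a magnetostatic field, $A$, $V$ and $F$ are purely spatial and $F^2\ge0$.
Let these fields be smooth up to the horizons of a regular metric, with $A\to0$ and $F=O(r^{-2})$ at each end.
We integrate (\ref{divV}) over $\Sigma$ with the measure $N\sqrt{h}$.
The boundary terms vanish, because $N=0$ on the horizons and $V=o(r^{-2})$ at the ends.
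Thus $F=0$, and the torsion vanishes as well.
{\em There are no regular magnetostatic monopoles, black holes or wormholes with a nonzero field.}

For a general field, which need not be static, (\ref{constitutive}) gives $dF=-d(A\wedge V)$.
This is the corrected form of the effective magnetic current of \cite{Pop}.
The potential enters (\ref{Faraday}) undifferentiated and must be a globally defined one-form, so the magnetic flux through any closed surface is
\begin{equation}
\oint F=-\oint A\wedge V.
\end{equation}
If, in an asymptotically flat region, $A$ is bounded, its spatial components tend to zero and $F=O(r^{-2})$, then the integrand on a large sphere is $o(r^{-2})$.
{\em The total effective magnetic charge is therefore zero.}
Moreover, Dirac's condition \cite{Dir} arises from patching local potentials, and it constrains the flux of $dA$ rather than that of $F$.
Here the flux of $dA$ vanishes through every closed surface, and the derivative $\partial_j+ie_0A_j$ of a charged field is globally defined for every real charge $e_0$.
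The photon-torsion coupling thus does not quantize electric charge by Dirac's mechanism.
It does, however, allow an electric charge of any size to exist without a source and without a singularity.

\end{document}
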